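\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcounter{alg}
\newenvironment{Alg}[1]{\refstepcounter{alg}\begin{mdframed}[nobreak=true]\textbf{Algorithm \thealg: #1}\par\smallskip\noindent}{\end{mdframed}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}

\title{Tight Query Bounds and Faster Algorithms for\\ PSD Low-Rank Approximation}
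\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bakshi, Chepurko and Woodruff (FOCS, 2020) gave an algorithm for $(1+\eps)$-relative-error rank-$k$ approximation of an $n\times n$ positive semidefinite (PSD) matrix. Their analysis bounds the number of entries read by $\tO(nk/\eps+k^2/\eps^6)$ and the running time by $\tO(n(k/\eps)^{\omega-1}+(k/\eps^3)^\omega)$. Musco and Woodruff (FOCS, 2017) had shown that $\Omega(nk/\eps)$ entries are necessary. Our main result is that $O(nk/\eps)$ entries suffice for all $n$, $k$ and $\eps$, with no logarithmic factor and no additive term. This determines the query complexity up to a constant. The approximation we output is itself PSD.

We also improve the running time. For $n\ge k/\eps^3$, which includes every case where the earlier time bound is below the cost of an SVD, our algorithm takes $\tO(nk^{\omega-1}/\eps+k^\omega/\eps^{\omega+2})$ time. The leading term is thus linear in $1/\eps$. Along the way, we compute a Nystr\"om approximation with $O(r)$ columns from $O(nr)$ entries, with the spectral guarantee for which ridge leverage score sampling uses $O(r\log r)$ columns.
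\end{abstract}

\section{Introduction}

In relative-error low-rank approximation we are given an $n\times n$ matrix $A$, a rank $k$ and an accuracy $\eps$, and we want a matrix $B$ of rank at most $k$ with
\begin{equation}\label{eq:goal}
\|A-B\|_F^2\le(1+\eps)\|A-A_k\|_F^2 ,
\end{equation}
where $A_k$ is the truncated SVD. A general matrix has to be read almost entirely. A PSD matrix does not, because its diagonal limits where large entries can be. This matters for kernel and covariance matrices, where each entry has to be computed from data.

Musco and Woodruff \cite{MW17} were the first to achieve \eqref{eq:goal} for PSD matrices in sublinear time. Their algorithm reads $\tO(nk/\eps^{2.5})$ entries. They also proved that if $nk/\eps=o(n^2)$, then success probability $2/3$ requires $\Omega(nk/\eps)$ entries \cite[Theorem 13]{MW17}. Bakshi, Chepurko and Woodruff \cite[Theorem 4.1]{BCW20} reduced the upper bound to $\tO(nk/\eps)$, treating as lower order a term $\tO(k^2/\eps^6)$ that appears at the end of their proof. To our knowledge this is still the best bound. More recently, Bhattacharjee, Epperly, Musco and Tian \cite{BEMT26} found a much simpler algorithm that reads $O(nk/\eps^2)$ entries, but it has additive error $\eps\|A\|_F^2$.

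Three gaps remain. The upper bound loses polylogarithmic factors, even for constant $\eps$. Its additive term dominates once $n<k/\eps^5$, and exceeds $n^2$ once $n<k/\eps^3$. Finally, the running time is superlinear in $1/\eps$ unless $\omega=2$, even for $k=1$ and very large $n$. We address all three.

\subsection{Our Results}

\begin{table}[ht]
\small\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
 & \textbf{Prior Work} \cite{BCW20} & \textbf{Our Results} & \textbf{Lower Bound} \cite{MW17}\\ \hline
Queries, all $n$ & $\tO\big(\frac{nk}{\eps}+\frac{k^2}{\eps^6}\big)$ & $O\big(\frac{nk}{\eps}\big)$ & $\Omega\big(\frac{nk}{\eps}\big)$\\ \hline
Time, $n\ge k/\eps^3$ & $\tO\big(\frac{nk^{\omega-1}}{\eps^{\omega-1}}+\frac{k^\omega}{\eps^{3\omega}}\big)$ & $\tO\big(\frac{nk^{\omega-1}}{\eps}+\frac{k^\omega}{\eps^{\omega+2}}\big)$ & $\Omega\big(\frac{nk}{\eps}\big)$\\ \hline
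\end{tabular}
\caption{Bounds for PSD low-rank approximation. Only $\tO$ hides logarithmic factors.}
\end{table}

Our main result matches the lower bound up to a constant factor.

\medskip\noindent\textbf{Theorem \ref{thm:main}} \textit{(Informal Query-Optimal PSD LRA.) For every PSD matrix $A$, every $k$ and every $\eps\in(0,1)$, one can read $O(nk/\eps)$ entries of $A$ and output a PSD matrix of rank at most $k$ that satisfies \eqref{eq:goal} with probability $99/100$. If $n\ge k/\eps^3$, this takes $\tO(nk^{\omega-1}/\eps+k^\omega/\eps^{\omega+2})$ time.}

\begin{remark}
For small $\eps$ the gain in queries is polynomial. If $k=1$ and $\eps=n^{-1/2}$, we read $O(n^{3/2})$ entries, while the analyses in \cite{MW17,BCW20} give nothing below $n^2$.
\end{remark}

\begin{remark}
For constant $k$ and $n\ge k/\eps^{\omega+1}$, the time is $\tO(n/\eps)$. This is optimal up to logarithms whatever the value of $\omega$. For $n<k/\eps^3$ we prove only that our algorithm runs in polynomial time. In that range the time bound of \cite{BCW20} exceeds the cost $n^\omega$ of an SVD.
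\end{remark}

The first step of our algorithm gives a result on column Nystr\"om approximation.

\medskip\noindent\textbf{Theorem \ref{thm:nys}} \textit{(Informal Nystr\"om Approximation.) From $O(nr)$ entries of a PSD matrix $A$, one can select $O(r)$ columns whose Nystr\"om approximation $\widehat A$ has $\E\|A-\widehat A\|_2=O(\tr(A-A_r)/r)$.}

\begin{remark}
Musco and Musco \cite{MM17} obtain this error with $O(r\log r)$ columns and $O(nr\log r)$ entries. Since $\tr(A-\widehat A)\le k\|A-\widehat A\|_2+\tr(A-A_k)$, we also get expected trace error $(1+\eps)\tr(A-A_k)$ from $O(k/\eps)$ columns and $O(nk/\eps)$ entries. For randomly pivoted Cholesky, Epperly \cite{Epp26} proves this error with $O(k/\eps+k\sqrt{\log k})$ columns.
\end{remark}

\section{Technical Overview}

Let $m=\lceil k/\eps\rceil$ and $\OPT=\|A-A_k\|_F^2$. As in \cite{BCW20}, we find a subspace of dimension $O(m)$ and then extract a rank-$k$ matrix from it. There, the projection $P$ onto the subspace must satisfy $\|(I-P)A\|_2^2=O(\OPT/m)$. Controlling every direction at once is a coupon collector problem, and sampling pays a logarithm for it. We ask only that $\E\|(I-P)Av\|_2^2=O(\OPT/m)$ for each fixed unit vector $v$.

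\paragraph{Nystr\"om approximation.}
The barrier method \cite{BSS12} selects $O(r)$ columns, but it needs the whole Gram matrix. We apply it to small groups of indices and merge the survivors. At level $h$ there are $n/2^h$ survivors, so we can afford groups of size $r\cdot\mathrm{poly}(h)$, and these make the errors summable. Merging with growing groups was used for kernel thinning in \cite{SDM22}.

\paragraph{Finding the subspace.}
We next compute a constant-factor approximation $B$ of rank $O(k)$ from a $\sqrt{nk}\times\sqrt{nk}$ submatrix, following the outline of \cite{MW17}. Without logarithmic oversampling, the sample misses some directions. We show that the total deficit is small in Frobenius norm, and that this is enough. We then sample $m$ columns of $A-B$ by squared norm, as in adaptive sampling \cite{DRVW06}. The norms are unknown, so we use the rejection step of \cite{BEMT26}. We extend it to a difference of PSD matrices and run it on $k\times k$ blocks. All linear algebra so far is at rank $O(k)$ rather than $m$, which is the source of the faster running time.

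\paragraph{Reducing the rank to $k$.}
If $n\ge k/\eps^3$, we can afford to estimate the compression of $A$ to the subspace in Frobenius norm. Otherwise we must choose among many nearly equal eigenvalues with as few as $O(m^2)$ entries. This resembles best-arm identification, and we borrow two ideas from that area. Repeated halving of the dimension, in the spirit of \cite{EMM06}, keeps the eigenvalues that are well above $\lambda_{2k}$. The others are handled by online learning with the square-root regularizer \cite{ALO15}, analyzed by a self-bounding argument as in \cite{ZS21}. The key is a one-entry estimator whose sampling distribution depends on the current iterate and whose variance matches this regularizer.

\section{Preliminaries and Notation}

For a symmetric matrix $X$, let $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$ be its eigenvalues and $X_+$ its positive part. For PSD $X$ we pad this list with zeros and write $\tail_r(X)=\sum_{i>r}\lambda_i(X)$. By Cauchy--Schwarz,
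\begin{equation}\label{eq:tail}
\tail_r(A)^2\le n\cdot\OPT\qquad\text{for } r\ge k .
\end{equation}
We write $\langle X,Y\rangle=\tr(X^\top Y)$, $X^\dagger$ for the pseudoinverse, and $X_{*,j}$ for the $j$-th column. All projections are orthogonal. Every PSD matrix $X$ satisfies
\begin{equation}\label{eq:psd}
X_{ij}^2\le X_{ii}X_{jj},\qquad \|X_{*,j}\|_2^2\le\|X\|_2X_{jj}.
\end{equation}
We often use interlacing: $\lambda_i(Z^\top XZ)\le\lambda_i(X)$ if $Z$ has orthonormal columns.

Throughout, $\omega\le3$ is any fixed constant larger than the matrix multiplication exponent, and hidden constants may depend on it. Fix $\omega'$ strictly between the two, and an integer $q\ge2$ with $\omega'+1/q\le\omega$. We work in exact real arithmetic. As in \cite{BCW20}, an eigendecomposition is charged the cost of a matrix product, here $O(d^{\omega'})$ in dimension $d$. We also treat the solution of a monotone scalar equation as exact. The query bounds do not depend on how computation is charged.

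\section{Relative Error PSD Low-Rank Approximation}

This section proves our main theorem.

\begin{theorem}[Query-Optimal PSD Low-Rank Approximation]\label{thm:main}
Let $A\in\R^{n\times n}$ be PSD, $k\in[n]$ and $\eps\in(0,1)$. Algorithm \ref{alg:main} reads $O(nk/\eps)$ entries of $A$ and outputs $M\in\R^{n\times k}$ such that, with probability at least $99/100$,
\[
\|A-MM^\top\|_F^2\le(1+\eps)\|A-A_k\|_F^2 .
\]
Its expected running time is polynomial in $n$. If $n\ge k/\eps^3$, it is $\tO(nk^{\omega-1}/\eps+k^\omega/\eps^{\omega+2})$.
\end{theorem}

Apart from textbook linear algebra, we use four known results.

\begin{lemma}[Known Tools]\label{lem:known}\leavevmode
\begin{enumerate}
\item[(a)] \cite{LT76} For PSD $X,Y$, we have $\tr\big((XYX)^q\big)\le\tr(X^{2q}Y^q)$.
\item[(b)] \cite[Corollary 3.3 and Lemma 5.8]{Tro12} Let $G$ be a sum of independent random PSD matrices of norm at most $1$. For fixed symmetric $H$ and real $\theta$,
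\[\E\tr\exp(H+\theta G)\le\tr\exp\big(H+(e^\theta-1)\E G\big).\]
\item[(c)] \cite[Theorem 10.5]{HMT11} Let $\Omega$ be standard Gaussian with $2k+3$ columns, and let $Z$ be an orthonormal basis for the range of $K^\top\Omega$. Then $\E\|K-KZZ^\top\|_F\le2\|K-K_k\|_F$.
\item[(d)] \cite{CW13,CLM15} Given $C\in\R^{n\times d}$, in $\tO(nd+d^\omega/\eps^2)$ time one can compute a distribution $p$ on $[n]$ and a matrix $G$ such that, with probability $0.999$, every row $i$ of $C$ has leverage score $O(dp_i)$ and $(1-\eps/2)C^\top C\preceq G\preceq(1+\eps/2)C^\top C$.
\end{enumerate}
\end{lemma}

We measure the quality of a projection $P$ by
\[
\loss(P)=\sum_{i\le k}\big(\lambda_i(A)^2-\lambda_i(PAP)^2\big)\ge0 .
\]
The next lemma plays the role that the structured projection lemma of \cite{CW17} plays in \cite{BCW20}.

\begin{lemma}[Compression]\label{lem:comp}
Let $P$ be a projection.
\begin{enumerate}
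\item[(a)] For PSD $X$ and any $h$, $\ \sum_{i\le h}\big(\lambda_i(X)^2-\lambda_i(PXP)^2\big)\le2\|(I-P)X_h\|_F^2$.
\item[(b)] If $Y=PYP$ and $\|PAP-Y\|_F\le\|PAP-(PAP)_k\|_F+\xi$ with $\xi\ge0$, then
\[\|A-Y\|_F^2\le\OPT+\loss(P)+2\xi\sqrt{\OPT}+\xi^2 .\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that $PXP\succeq PX_hP$ and that the latter has rank at most $h$. Hence
\[
\sum_{i\le h}\lambda_i(PXP)^2\ge\|PX_hP\|_F^2\ge\|X_h\|_F^2-2\|(I-P)X_h\|_F^2 .
\]
For (b), use $\|A-Y\|_F^2=\|A\|_F^2-\|PAP\|_F^2+\|PAP-Y\|_F^2$. At $Y=(PAP)_k$ the right side equals $\OPT+\loss(P)$. The claim follows because $\|PAP-(PAP)_k\|_F^2\le\OPT$ by interlacing.
\end{proof}

\subsection{One-Sided Sparsification and Regression}

We need a linear-size sparsifier in which every weight has expectation at most about one. The construction is a one-sided version of that of Lee and Sun \cite{LS15}, which builds on \cite{BSS12,ALO15}.

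\begin{lemma}[One-Sided Sparsification]\label{lem:sparse}
Let $y_1,\dots,y_N\in\R^d$ with $d\le N$. Suppose $\Sigma=\sum_iy_iy_i^\top\preceq I$ and $\tr\Sigma\le\kappa$, where $\kappa\ge1$. For $\gamma\in(0,1/2]$, in expected time $O(Nd^{\omega-1}/\gamma^3)$ one can draw weights $s_i\ge0$ with $\E s_i\le1+\gamma$ for all $i$. In every outcome, at most $C_0\kappa/\gamma^3$ of them are nonzero, for a constant $C_0$, and
\[\sum_is_iy_iy_i^\top\succeq\Sigma-\gamma I .\]
\end{lemma}
\begin{proof}
We may assume $\Sigma\ne0$ and $\kappa\le d$. With $C_q=q(q+1)2^{q+1}$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
(1+x)^{-q}\le1-qx+C_qx^2\qquad\text{for }x\ge-1/2 .
\end{equation}
The function $\varphi(x)=x^{-q}-1+q(x-1)$ is nonnegative on $(0,\infty)$, and $\varphi(x)\ge x^{-q}/2\ge1/x$ on $(0,1/2]$. For $M\succ0$ let $\Phi(M)=\tr\varphi(M)$. Set
\[
\alpha=\frac{\gamma}{C_q},\quad \Theta=\frac{2q\kappa}{\alpha},\quad c=\frac{(2\Theta)^{-1/q}}4,\quad J=\Big\lceil\frac1{c\alpha}\Big\rceil,\quad b=\Big\lceil\frac{4C_qc\Theta}{\alpha}\Big\rceil .
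\]
If $\Phi(M)\le\Theta$, the bounds on $\varphi$ give $M\succeq2cI$ and $\tr(\Sigma M^{-1})\le2\kappa+\Theta\le2\Theta$.

Start from $M=I$ and $u=0\in\R^N$, and run $J$ rounds. If $\Phi(M)>\Theta$ at the start of a round, discard everything and restart. Otherwise draw $b$ independent indices with probabilities $p_i=y_i^\top M^{-1}y_i/\tr(\Sigma M^{-1})$. Each draw of $i$ adds $(1+\alpha)c/(bp_i)$ to $u_i$. Let $G$ be the resulting increase in $\sum_iu_iy_iy_i^\top$, and replace $M$ by $M'=M+G-c\Sigma$. After the last round, output $s=u/(cJ)$.

Consider one round. Put $V=cM^{-1/2}\Sigma M^{-1/2}\preceq I/2$ and $\Delta=M^{-1/2}GM^{-1/2}-V$. Then $\Delta\succeq-I/2$, so $M'=M^{1/2}(I+\Delta)M^{1/2}\succ0$. The matrix $M^{-1/2}GM^{-1/2}$ has mean $(1+\alpha)V$, and it is a sum of independent PSD terms of norm at most $(1+\alpha)2c\Theta/b\le\alpha/C_q$. Therefore
\[
\E\Delta=\alpha V,\qquad \E\Delta^2\preceq\alpha^2V^2+\frac{\alpha(1+\alpha)}{C_q}V\preceq\frac{2\alpha}{C_q}V .
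\]
By \eqref{eq:taylor}, $\E(I+\Delta)^{-q}\preceq I$. Lemma \ref{lem:known}(a) now gives
\[\E\tr (M'^{-q})\le\E\tr\big(M^{-q}(I+\Delta)^{-q}\big)\le\tr (M^{-q}).\]
Since $\E\tr (M'-M)\le\alpha c\kappa$, we get $\E\Phi(M')\le\Phi(M)+q\alpha c\kappa$.

We have $\Phi(I)=0$, so the potential at the moment an attempt ends has expectation at most $Jq\alpha c\kappa\le\alpha\Theta$. An attempt is thus discarded with probability at most $\alpha$. Within an attempt $\E u_i\le(1+\alpha)cJ$, so $\E s_i\le(1+\alpha)/(1-\alpha)\le1+\gamma$. A completed attempt ends with $I+\sum_iu_iy_iy_i^\top-cJ\Sigma\succ0$, and dividing by $cJ\ge1/\gamma$ gives the spectral bound. It makes $bJ=O(\kappa/\gamma^3)$ draws. Finally, there are $J=O(d^{1/q}/\gamma^2)$ rounds, and each takes $O(Nd^{\omega'-1}+b)$ time.
\end{proof}

Chen and Price \cite{CP19} observed that such weights solve regression without looking at the response. We need only a constant-factor version.

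\begin{lemma}[Regression from $O(d)$ Rows]\label{lem:reg}
Let $Q\in\R^{N\times d}$ have orthonormal columns. Apply Lemma \ref{lem:sparse} to its rows with $\gamma=1/2$, and let $D=\diag(\sqrt{s_i})$. For any fixed $Y$, the rows of $\widehat Y=Q(DQ)^\dagger DY$ are combinations of $O(d)$ selected rows of $Y$, and $\E\|Y-\widehat Y\|_F\le2\|Y-QQ^\top Y\|_F$.
\end{lemma}
\begin{proof}
Let $Y'=Y-QQ^\top Y$. Since $Q^\top D^2Q\succeq I/2$, we have $\|(DQ)^\dagger\|_2^2\le2$ and $Y-\widehat Y=Y'-Q(DQ)^\dagger DY'$. The two terms are orthogonal, and $\E\|DY'\|_F^2\le\frac32\|Y'\|_F^2$. Hence $\E\|Y-\widehat Y\|_F^2\le4\|Y'\|_F^2$.
\end{proof}

\subsection{Nystr\"om Approximation}

\begin{definition}[Nystr\"om Pair]
A \emph{Nystr\"om pair of order $r$} consists of a matrix $\widehat A=A_{*,J}A_{J,J}^\dagger A_{J,*}$ with $|J|=O(r)$, given in factored form, and a number $W$, such that the residual $E=A-\widehat A$ satisfies $\|E\|_2\le W/r$ and $\tr E\le W$.
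\end{definition}

Recall that $E=A^{1/2}(I-P_J)A^{1/2}$, where $P_J$ projects onto the span of the columns of $A^{1/2}$ indexed by $J$. In particular $0\preceq E\preceq A$. Once $\widehat A$ is known, an entry of $E$ costs one query.

\begin{theorem}[Nystr\"om Approximation]\label{thm:nys}
For $r\in[n]$, one can compute a Nystr\"om pair of order $r$ with $\E W=O(\tail_r(A))$, together with the diagonal of $E$, using $O(nr)$ queries and $O(nr^{\omega-1})$ expected time.
\end{theorem}
\begin{proof}
Let $x_i$ be the $i$-th column of $A^{1/2}$. We maintain weights $u_i\ge0$, initially all $1$, and write $A(u)=\sum_iu_ix_ix_i^\top$.

We first describe how to \emph{compress} a group $g$ of indices with accuracy $\gamma\le1/2$. Let $Y$ have columns $\sqrt{u_i}x_i$ for $i\in g$. We obtain $K=Y^\top Y$ from $|g|^2$ entries of $A$. Put $\lambda_g=\tail_r(K)/r$ and $\Sigma=K(K+\lambda_gI)^\dagger$, so that $\Sigma\preceq I$ and $\tr\Sigma\le2r$. Lemma \ref{lem:sparse}, applied to the columns of $\Sigma^{1/2}$, gives $D=\diag(s_i)$ with $\Sigma^{1/2}D\Sigma^{1/2}\succeq\Sigma-\gamma I$. Conjugating by $(K+\lambda_gI)^{1/2}$ and then by the polar factor of $Y$ yields
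\[
YDY^\top\succeq(1-\gamma)YY^\top-\gamma\lambda_gI .
\]
Set $u_i'=u_is_i/(1-\gamma)$ for $i\in g$, leaving the other weights unchanged. Then $A(u)\preceq A(u')+2\gamma\lambda_gI$, and at most $2C_0r/\gamma^3$ indices of $g$ keep a nonzero weight.

For $h\ge0$ let $\gamma_h=1/(2(h+1)^2)$ and $b_h=\lceil4C_0r/\gamma_h^3\rceil$. At the start of level $h$, the support of $u$ has size at most $n_h=n/2^h$. If $n_h\ge b_h$, split it into at most $\lfloor n_h/b_h\rfloor$ groups of size at most $2b_h$, and compress each with accuracy $\gamma_h$. Each group keeps at most $b_h/2$ indices, so at most $n_{h+1}$ remain. At the first level with $n_h<b_h$, compress the whole support with accuracy $1/2$ and stop. The final support $J$ has size $O(r)$.

Level $h$ uses at most $2b_hn_h$ queries and $O(n_hb_h^{\omega-1}/\gamma_h^3)$ expected time. These sum to $O(nr)$ and $O(nr^{\omega-1})$. The same bounds cover forming $\widehat A$ and the diagonal of $E$.

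Let $\Lambda$ be the sum of $2\gamma\lambda_g$ over all compressions. The final weights satisfy $A\preceq A(u)+\Lambda I$, and $(I-P_J)A(u)=0$. Hence $\|E\|_2=\|(I-P_J)A(I-P_J)\|_2\le\Lambda$, and we may output $W=r\Lambda+\tr E$. Since $E\preceq A$, we have $W\le2r\Lambda+\tail_r(A)$.

It remains to bound $\E\Lambda$. The accuracies of the levels are deterministic and have bounded sum. So at every level $\E u_i\le\prod\frac{1+\gamma}{1-\gamma}=O(1)$. Let $\Pi$ project onto the top $r$ eigenvectors of $A$. Within one level,
\[
r\sum_g\lambda_g\le\sum_iu_i\|(I-\Pi)x_i\|_2^2 ,
\]
and the right side has expectation $O(\tail_r(A))$. Summing over levels gives $\E\Lambda=O(\tail_r(A)/r)$.
\end{proof}

If $\tr E=0$, then $A=\widehat A$ and we can output $A_k$ exactly. From now on we assume $\tr E>0$.

\subsection{A Constant-Factor Approximation}

The following lemma takes the place of the matrix Chernoff bound. It needs no oversampling.

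\begin{lemma}[Total Deficit]\label{lem:deficit}
Let $G$ be a sum of independent PSD $k\times k$ matrices of norm at most $\mu$, and let $L=\E G$. Then $\E\|(L/2-G)_+\|_F^2\le k\mu^2$ and $\E\|(G-2L)_+\|_F^2\le k\mu^2$.
\end{lemma}
\begin{proof}
Scale so that $\mu=1$. Since $x_+^2\le e^x$, Lemma \ref{lem:known}(b) bounds the two expectations by $\tr\exp((1/e-1/2)L)$ and $\tr\exp((e-3)L)$. Both are at most $k$.
\end{proof}

\begin{Alg}{Constant-Factor Approximation}\label{alg:const}
\textbf{Input:} A Nystr\"om pair $(\widehat A,W)$ of order $k$, with residual $E$.
\begin{enumerate}
\item Let $t=\lceil\sqrt{nk}\rceil$ and $p_i=E_{ii}/\tr E$. Draw $S,T\in\R^{n\times t}$ with independent columns, each equal to $e_i/\sqrt{tp_i}$ with probability $p_i$.
\item Form $K=T^\top ES$, and compute $Z$ as in Lemma \ref{lem:known}(c).
\item Apply Lemma \ref{lem:reg} to $Z$ and $Y=(ES)^\top$. Read the $O(k)$ selected columns of $ES$, and let $Q$ be an orthonormal basis for them.
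\item Apply Lemma \ref{lem:reg} to $Q$ and $Y=E$. Symmetrize $\widehat Y$ and clip its eigenvalues to $[0,W/k]$.
\end{enumerate}
\textbf{Output:} The resulting matrix $F$, in factored form.
\end{Alg}

\begin{theorem}[Constant-Factor Approximation]\label{thm:const}
Algorithm \ref{alg:const} uses $O(nk)$ queries and $O(nk^{\omega-1})$ expected time. Its output has rank $O(k)$ and satisfies $0\preceq F\preceq(W/k)I$ and $\E\|E-F\|_F=O(\sqrt\nu)$, where $\nu=\OPT+W^2/n$.
\end{theorem}
\begin{proof}
We read $t^2=O(nk)$ entries for $K$, and $O(k)$ rows and columns. Every matrix product has a dimension of size $O(k)$ and involves matrices with $O(nk)$ entries. This gives the stated costs.

Write $E=H+H'$, where $H=E_k=UU^\top$ and $U\in\R^{n\times k}$. Since $0\preceq E\preceq A$,
\begin{equation}\label{eq:tailsample}
\E\|H'S\|_F^2=\E\|T^\top H'S\|_F^2=\|H'\|_F^2\le\OPT .
\end{equation}
The matrices $G_S=U^\top SS^\top U$ and $G_T=U^\top TT^\top U$ have mean $L=U^\top U$. Their summands have norm $H_{ii}/(tp_i)\le W/t$. Let $\delta$ be the largest Frobenius norm among $(L/2-G_S)_+$, $(L/2-G_T)_+$ and $(G_S-2L)_+$. By Lemma \ref{lem:deficit}, $\E\delta^2\le3W^2/n$. For every PSD $\Gamma$, including one that depends on $S$ and $T$,
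\begin{equation}\label{eq:pcp}
\langle L,\Gamma\rangle\le2\langle G,\Gamma\rangle+2\delta\|\Gamma\|_F\ \ \text{for }G\in\{G_S,G_T\},\qquad
\langle G_S,\Gamma\rangle\le2\langle L,\Gamma\rangle+\delta\|\Gamma\|_F .
\end{equation}

We first pass from $K$ to $ES$. Let $Z^\perp=I-ZZ^\top$, $a=\|T^\top HSZ^\perp\|_F$ and $x=\|HSZ^\perp\|_F$. We have $a\le\|KZ^\perp\|_F+\|T^\top H'S\|_F$ and $\|K-K_k\|_F\le\|T^\top H'S\|_F$. Thus $\E a\le3\sqrt{\OPT}$. Take $\Gamma=U^\top SZ^\perp S^\top U$, so that $x^2=\langle L,\Gamma\rangle$ and $a^2=\langle G_T,\Gamma\rangle$. Since $0\preceq\Gamma\preceq G_S$, \eqref{eq:pcp} gives
\[
\|\Gamma\|_F^2\le\langle G_S,\Gamma\rangle\le2x^2+\delta\|\Gamma\|_F ,
\]
so $\|\Gamma\|_F\le2x+\delta$. Using \eqref{eq:pcp} again, $x^2\le2a^2+2\delta(2x+\delta)$, and therefore $x=O(a+\delta)$. With \eqref{eq:tailsample} we conclude that $\E\|ESZ^\perp\|_F=O(\sqrt\nu)$.

Next we pass from $ES$ to $E$. Let $P=QQ^\top$, $y=\|(I-P)HS\|_F$ and $z=\|(I-P)H\|_F$. Lemma \ref{lem:reg} gives $\E\|(I-P)ES\|_F=O(\sqrt\nu)$, so $\E y=O(\sqrt\nu)$ by \eqref{eq:tailsample}. Now take $\Gamma=U^\top(I-P)U\preceq L$. Then $\|\Gamma\|_F^2\le\langle L,\Gamma\rangle=z^2$ and $\langle G_S,\Gamma\rangle=y^2$. By \eqref{eq:pcp}, $z^2\le2y^2+2\delta z$. Hence $z=O(y+\delta)$ and $\E\|(I-P)E\|_F=O(\sqrt\nu)$.

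By Lemma \ref{lem:reg}, the matrix $\widehat Y$ in Step 4 has $\E\|E-\widehat Y\|_F=O(\sqrt\nu)$. The matrix $F$ is the nearest point to $\widehat Y$ in the convex set $\{X:0\preceq X\preceq(W/k)I\}$. This set contains $E$, so $\|E-F\|_F\le\|E-\widehat Y\|_F$.
\end{proof}

\subsection{Sampling from the Residual}

Let $B=\widehat A+F$ and $R=A-B=E-F$. The matrix $B$ is PSD of rank $O(k)$, and we hold a factorization $B=C_BC_B^\top$.

\begin{Alg}{Residual Sampling}\label{alg:res}
\textbf{Input:} A Nystr\"om pair $(\widehat A,W)$ of order $k$, the output $F$ of Algorithm \ref{alg:const}, and $m\ge k$.
\begin{enumerate}
\item Let $w_i=E_{ii}+F_{ii}+W/n$ and $\overline W=\sum_iw_i$.
\item Draw $\lceil nm/k^2\rceil$ blocks. A block consists of $k$ row indices and $k$ column indices, all drawn independently with probabilities $w_i/\overline W$. It has $k^2$ \emph{cells}.
\item For each cell, with indices $(i,j)$, compute $R_{ij}$ and \emph{mark} the cell with probability $R_{ij}^2/(w_iw_j)$, independently.
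\item Keep $m$ marked cells chosen uniformly at random, or all of them if there are fewer. For each kept cell $(i,j)$, read $A_{*,j}$.
\end{enumerate}
\textbf{Output:} The matrix $C$ formed by $C_B$ and the columns read in Step 4.
\end{Alg}

\begin{theorem}[Structured Subspace]\label{thm:res}
Algorithm \ref{alg:res} uses $O(nm)$ queries and $O(nmk^{\omega-2})$ time, and $C$ has $O(m)$ columns. Let $P$ project onto their span. For every fixed unit vector $v$,
\[
\E\|(I-P)Av\|_2^2=O\Big(\frac{\|R\|_F^2+W^2/n}{m}\Big).
\]
\end{theorem}
\begin{proof}
The number $N$ of cells lies in $[nm,2nm]$, and the entries of $B$ on one block take $O(k^\omega)$ time. This gives the costs.

Since $F$ has rank $O(k)$ and norm at most $W/k$, we have $W\le\overline W=O(W)$. Let $c_j=\|R_{*,j}\|_2^2$. Applying \eqref{eq:psd} to $E$ and $F$ gives $R_{ij}^2\le w_iw_j$ and $c_j\le2Ww_j/k$. The first inequality shows that the marking probabilities are valid. A given cell has indices $(i,j)$ and is marked with probability $R_{ij}^2/\overline W^2$. The second inequality gives
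\begin{equation}\label{eq:mark}
\Pr[\text{cell is marked}\mid\text{its row index is }i]=\frac{c_i}{w_i\overline W}\le\frac2k ,
\end{equation}
and the same holds given its column index.

For a cell $e$ with indices $(i,j)$, let $f_e=\overline W^2v_jR_{*,j}/c_j$ if $e$ is marked, and $f_e=0$ otherwise. Then $\E f_e=Rv$ and $\E\|f_e\|_2^2\le\overline W^2$. Call two cells \emph{neighbors} if they share a row draw or a column draw. A cell has fewer than $2k$ neighbors and is independent of every other cell. Two neighbors are independent given their shared index $i$, so their covariance is at most $\E\|\E[f_e\mid i]\|_2^2$. By Cauchy--Schwarz and \eqref{eq:mark}, this is at most $2\overline W^2/k$. Thus $\bar f=\frac1N\sum_ef_e$ satisfies
\[\E\|\bar f-Rv\|_2^2\le5\overline W^2/N .\]

Let $M$ be the number of marked cells, and let $\tilde f=\frac1N\max(1,M/m)\sum_{e\text{ kept}}f_e$. Given the indices and the marks, $\tilde f$ has mean $\bar f$ and variance at most $\frac{M}{mN^2}\sum_e\|f_e\|_2^2$. Given the indices and the mark of a single cell, \eqref{eq:mark} shows that $M$ has expectation at most $5+N\|R\|_F^2/\overline W^2$. Therefore
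\[
\E\|\tilde f-Rv\|_2^2\le\frac{5\overline W^2}{N}+\frac{\overline W^2}{mN}\Big(5+\frac{N\|R\|_F^2}{\overline W^2}\Big)\le\frac{10\overline W^2}{nm}+\frac{\|R\|_F^2}{m}.
\]
The vector $Bv+\tilde f$ lies in the span of $C$, and $Av=Bv+Rv$. The theorem follows.
\end{proof}

\subsection{From a Subspace to Rank $k$}

We begin with a fast method for large $n$. Like Algorithm 1 of \cite{BCW20}, it samples by leverage scores on both sides. It uses many small blocks in place of one large block, and it never forms an orthonormal basis.

\begin{lemma}[Fast Rank Reduction]\label{lem:fast}
Let $\eps\le1/2$ and $m=\lceil k/\eps\rceil$, and let $C$, $P$, $R$ be as in Theorem \ref{thm:res}, with $\|R\|_F^2=O(\OPT)$. Using $O(m^2/\eps^2)$ queries and $\tO(nmk^{\omega-2}+m^\omega/\eps^2)$ time, one can find a factored PSD matrix $Y$ of rank at most $k$ such that, with probability $0.998$,
\[\|A-Y\|_F^2\le(1+O(\eps))\OPT+\loss(P).\]
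\end{lemma}
\begin{proof}
Let $C$ have $d=O(m)$ columns, and assume that Lemma \ref{lem:known}(d) succeeds on it. Write $G=V\Lambda V^\top$ with $\Lambda\succ0$ diagonal, and define $Q=CV\Lambda^{-1/2}$ without multiplying it out. Then $\|Q^\top Q-I\|_2\le\eps$, $\|QQ^\top-P\|_2\le\eps$, and row $i$ of $Q$ has squared norm $O(dp_i)$. Since $C=Q\Lambda^{1/2}V^\top$ contains $C_B$, we can write $B=QX_BQ^\top$ in $O(d^\omega)$ time.

Let $D=\sum_{a=1}^de_{i_a}e_{i_a}^\top/(dp_{i_a})$ with independent $i_a\sim p$, and let $D'$ be an independent copy. Then $\E Q^\top D=Q^\top$, and $\E\|Q^\top Dx\|_2^2=O(\|x\|_2^2)$ for all $x$. Applying this on both sides, $Q^\top DRD'Q$ has mean $Q^\top RQ$ and expected squared Frobenius norm $O(\OPT)$. It costs $d^2$ queries and $O(d^\omega)$ time.

Let $\widehat R$ be the average of $\lceil\eps^{-2}\rceil$ independent copies, and let $\widetilde A=Q(X_B+\widehat R)Q^\top$. We have $PAP=B+PRP$ and $\|QQ^\top RQQ^\top-PRP\|_F\le3\eps\|R\|_F$. So by Markov's inequality, $\|\widetilde A-PAP\|_F=O(\eps\sqrt{\OPT})$ with probability $0.999$.

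Let $Y_0$ be the PSD matrix of rank at most $k$ nearest to $X_B+\widehat R$, and output $Y=QY_0Q^\top$. Its $n\times k$ factor takes $O(ndk^{\omega-2})$ time. The map $X\mapsto QXQ^\top$ preserves Frobenius norms up to $1\pm\eps$, and $(PAP)_k$ is the image of a PSD matrix of rank at most $k$. Hence $\|\widetilde A-Y\|_F\le\frac{1+\eps}{1-\eps}\|\widetilde A-(PAP)_k\|_F$. By the triangle inequality, Lemma \ref{lem:comp}(b) applies with $\xi=O(\eps\sqrt{\OPT})$.
\end{proof}

This exceeds our query budget when $n\ll k/\eps^3$. For the rest of this subsection, fix a Nystr\"om pair $(\widehat A,W)$ \emph{of order $m$}, with residual $E$, and set
\[
N=nm,\qquad \zeta=\frac{W^2}{nm^2},\qquad \beta=4W\sqrt{nk}=4N\sqrt{k\zeta}.
\]

\begin{lemma}[One-Entry Estimator]\label{lem:entry}
Let $Q\in\R^{n\times r}$ have orthonormal columns and let $H\succ0$ be $r\times r$. With one query we can draw a symmetric matrix $\widehat E$ such that
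\[
\E\widehat E=Q^\top EQ,\qquad \|H^{1/2}\widehat EH^{1/2}\|_2\le W\tr H,\qquad \E[\widehat EH\widehat E]\preceq\frac{4W^2\tr H}{m}\,I .
\]
\end{lemma}
\begin{proof}
Let $z_i^\top$ be row $i$ of $Q$ and $h_i=z_i^\top Hz_i$, so that $\sum_ih_i=\tr H$. Draw $i$ and $j$ independently from $p$ and form $\widehat E$, where
\[
p_i=\frac12\Big(\frac{E_{ii}}{\tr E}+\frac{h_i}{\tr H}\Big),\qquad \widehat E=\frac{E_{ij}}{2p_ip_j}\big(z_iz_j^\top+z_jz_i^\top\big).
\]
This is unbiased. By the AM--GM inequality, $p_i\ge\sqrt{E_{ii}h_i/(W\tr H)}$. With \eqref{eq:psd}, this gives $\|H^{1/2}\widehat EH^{1/2}\|_2\le|E_{ij}|\sqrt{h_ih_j}/(p_ip_j)\le W\tr H$. For any $x$, summing over indices of positive probability,
\[
\E\|H^{1/2}\widehat Ex\|_2^2\le\sum_{i,j}\frac{E_{ij}^2h_i(z_j^\top x)^2}{p_ip_j}\le2\tr H\sum_j\frac{\|E_{*,j}\|_2^2}{p_j}(z_j^\top x)^2 .
\]
By \eqref{eq:psd}, $\|E_{*,j}\|_2^2/p_j\le2W^2/m$, which proves the last claim.
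\end{proof}

Take $H=I$, average $N'$ copies, and add the known matrix $Q^\top\widehat AQ$. We call the result an \emph{$N'$-entry estimate} of $Q^\top AQ$. Its error $\Delta$ is symmetric and satisfies
\begin{equation}\label{eq:est}
\E\Delta^2\preceq4\zeta r\,(N/N')\,I .
\end{equation}

\begin{Alg}{Rank Reduction for All $n$}\label{alg:rank}
\textbf{Input:} $Q\in\R^{n\times d}$ with orthonormal columns, and a Nystr\"om pair of order $m$. If $d\le8k$, set $Q'=Q$ and go to Step 4.
\begin{enumerate}
\item Let $Q^{(0)}=Q$. While $Q^{(j)}$ has $r_j>8k$ columns, form a $\lceil N\sqrt{r_j/d}\rceil$-entry estimate $\widehat X^{(j)}$ of $X^{(j)}=Q^{(j)\top}AQ^{(j)}$. Let $Z_j$ hold its top $\lceil r_j/2\rceil$ eigenvectors, and set $Q^{(j+1)}=Q^{(j)}Z_j$. Call the last matrix $Q^{(\ell)}$.
\item Let $\mathcal F=\{\rho\in\R^{d\times d}:0\preceq\rho\preceq I,\ \tr\rho=k\}$ and $D=Q^\top\widehat AQ$. For $t=1,\dots,N$, let $\rho_t\in\mathcal F$ maximize
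\[
g_t(\rho)=\Big\langle t^2D+\sum_{s<t}s^2(D+\widehat E_s),\ \rho\Big\rangle+2\beta t^2\tr\rho^{1/2},
\]
and draw $\widehat E_t$ from Lemma \ref{lem:entry} with $Q$ and $H=\rho_t^{1/2}$.
\item Draw a rank-$k$ projection $\Pi$ with mean $\sum_tt^2\rho_t/\sum_tt^2$. Let $Q'$ be an orthonormal basis for the span of $Q^{(\ell)}$ and $Q\Pi$.
\item Form an $N$-entry estimate of $Q'^\top AQ'$. Let $Y_0$ be the nearest PSD matrix of rank at most $k$.
\end{enumerate}
\textbf{Output:} $Y=Q'Y_0Q'^\top$.
\end{Alg}

The algorithm makes $O(N)$ queries, since the $r_j$ decrease geometrically. It runs in polynomial time. Indeed, if the linear term of $g_t/(\beta t^2)$ has eigenvalues $x_j$, then $\rho_t$ has the same eigenvectors and has eigenvalues $\max(1,a-x_j)^{-2}$, where the scalar $a$ is set so that $\tr\rho_t=k$. In particular $\rho_t\succ0$. Step 3 is possible because a vector in $[0,1]^d$ with sum $k$ is an efficiently computable mixture of indicators of $k$-sets \cite{WK08}.

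Write $X=Q^\top AQ$, $\lambda_i=\lambda_i(X)$ and $\sigma=\lambda_{2k}$. In the next two lemmas $d>8k$. The first says that Step 1 keeps the large eigenvalues.

\begin{lemma}[Large Eigenvalues]\label{lem:halve}
There is a random variable $\tau\ge0$, determined by Step 1, with $\E\tau\le2\sigma+O(\sqrt{\zeta d})$, such that $\Psi(\cdot)=\sum_{i\le k}(\lambda_i(\cdot)^2-\tau^2)_+$ satisfies
\[\E\big[\Psi(X)-\Psi(X^{(\ell)})\big]=O(k\zeta d).\]
\end{lemma}
\begin{proof}
Let $\Delta_j=\widehat X^{(j)}-X^{(j)}$. Given the earlier rounds, \eqref{eq:est} gives $\E\Delta_j^2\preceq\eta_jI$ with $\eta_j=4\zeta\sqrt{r_jd}$. Note that $\sum_j\eta_j=O(\zeta d)$. Define
\[\tau=2\sigma+4\max_j\|\Delta_j\|_F/\sqrt{r_j}.\]
The square of the maximum has expectation at most $\sum_j\eta_j$, which gives the bound on $\E\tau$.

Fix a round $j$, and let $b=r_{j+1}+2-2k\ge r_j/4$. By Weyl's inequality and interlacing, every discarded eigenvalue of $\widehat X^{(j)}$ is at most
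\[\lambda_{2k}(X^{(j)})+\lambda_b(\Delta_j)\le\sigma+\|\Delta_j\|_F/\sqrt b\le\tau/2 .\]
Let $Z^\perp=I-Z_jZ_j^\top$. If $X^{(j)}v=\lambda v$ with $\lambda>\tau$, then $Z^\perp\Delta_jv=(\widehat X^{(j)}-\lambda I)Z^\perp v$, and so $\lambda\|Z^\perp v\|_2\le2\|\Delta_jv\|_2$.

Let $v_1,\dots,v_k$ be top eigenvectors of $X^{(j)}$, and suppose that $h$ of their eigenvalues exceed $\tau$. Lemma \ref{lem:comp}(a) gives
\[
\Psi(X^{(j)})-\Psi(X^{(j+1)})\le\sum_{i\le h}\big(\lambda_i(X^{(j)})^2-\lambda_i(X^{(j+1)})^2\big)\le8\sum_{i\le k}\|\Delta_jv_i\|_2^2 .
\]
The right side does not involve $\tau$, and the $v_i$ are fixed before $\Delta_j$ is drawn. Its expectation is therefore at most $8k\eta_j$. Summing over $j$ finishes the proof.
\end{proof}

The second lemma says that Step 2 nearly preserves the sum of the top $k$ eigenvalues. For $\rho\in\mathcal F$, let $\gap(\rho)=\sum_{i\le k}\lambda_i-\langle X,\rho\rangle\ge0$.

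\begin{lemma}[Nearly Equal Eigenvalues]\label{lem:ftrl}
The number $\varrho=\E\gap(\Pi)$ satisfies
\[\varrho=O(k\sqrt{\zeta d})\qquad\text{and}\qquad\sigma\varrho=O\big(k\sqrt{\zeta\,\OPT}+k\zeta d\big).\]
\end{lemma}
\begin{proof}
Let $f_t(\rho)=g_t(\rho)+t^2\langle\widehat E_t,\rho\rangle$ and $f_0=0$. Fix $t$ and $\rho\in\mathcal F$. Put $U=\rho_t^{1/2}$ and $V=\rho^{1/2}-U$, so that $\rho-\rho_t=UV+VU+V^2$. The gradient of $2\tr\rho^{1/2}$ at $\rho_t$ is $U^{-1}$, and
\[2\tr\rho^{1/2}-2\tr U-\langle U^{-1},\rho-\rho_t\rangle=-\tr(VU^{-1}V).\]
First-order optimality of $\rho_t$ thus gives $g_t(\rho)\le g_t(\rho_t)-\beta t^2\tr(VU^{-1}V)$.

Since $\tr U\le\sqrt{kd}\le\sqrt{kn}$, Lemma \ref{lem:entry} gives $\widehat E_t\preceq\frac\beta2U^{-1}$. By Cauchy--Schwarz,
\[2\tr(V\widehat E_tU)\le\frac\beta2\|U^{-1/2}V\|_F^2+\frac2\beta\|U^{1/2}\widehat E_tU\|_F^2 .\]
Together these yield
\[
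\langle\widehat E_t,\rho-\rho_t\rangle=2\tr(V\widehat E_tU)+\tr(V\widehat E_tV)\le\beta\tr(VU^{-1}V)+\frac2\beta\langle\rho_t,\widehat E_tU\widehat E_t\rangle .
\]
Add $t^2$ times this inequality to the bound on $g_t(\rho)$, and use $g_t(\rho_t)\le f_{t-1}(\rho_t)+t^2\langle D,\rho_t\rangle+4\beta t\tr U$. We obtain
\[
\max_{\mathcal F}f_t\le\max_{\mathcal F}f_{t-1}+t^2\langle D+\widehat E_t,\rho_t\rangle+4\beta t\tr U+\frac{2t^2}\beta\langle\rho_t,\widehat E_tU\widehat E_t\rangle .
\]
Given the past, $D+\widehat E_t$ has mean $X$. By Lemma \ref{lem:entry}, the last term has mean at most $\frac{8kW^2t^2}{m\beta}\tr U=\frac{\beta t^2}{2N}\tr U\le\beta t\tr U$. On the other hand, evaluating $f_N$ at the projection onto the top $k$ eigenvectors of $X$ shows that $\E\max f_N\ge\sum_tt^2\sum_{i\le k}\lambda_i$. With $\varrho_t=\E\gap(\rho_t)$, summing over $t$ gives
\begin{equation}\label{eq:regret}
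\varrho\sum_{t\le N}t^2=\sum_{t\le N}t^2\varrho_t\le5\beta\sum_{t\le N}t\,\E\tr\rho_t^{1/2}.
\end{equation}
Since $\tr\rho_t^{1/2}\le\sqrt{kd}$ and $\beta/N=4\sqrt{k\zeta}$, the first claim follows.

For the second claim, assume $\sigma>0$, and let $r\ge2k$ be the number of eigenvalues of $X$ above $\sigma/2$. By interlacing, $(r-k)\sigma^2/4\le\OPT$, so $r\sigma^2\le8\,\OPT$. In an eigenbasis of $X$, every $\rho\in\mathcal F$ satisfies
\[
\gap(\rho)=\sum_{j\le k}(\lambda_j-\lambda_k)(1-\rho_{jj})+\sum_{j>k}(\lambda_k-\lambda_j)\rho_{jj}\ge\frac\sigma2\sum_{j>r}\rho_{jj}.
\]
Hence $\tr\rho^{1/2}\le\sum_j\sqrt{\rho_{jj}}\le\sqrt{kr}+\sqrt{2d\gap(\rho)/\sigma}$. Substitute this into \eqref{eq:regret}, and use Jensen's inequality and $\sum_tt\sqrt{\varrho_t}\le(N\sum_tt^2\varrho_t)^{1/2}$. The result is
\[
\varrho\le O(\sqrt{k\zeta})\big(\sqrt{kr}+\sqrt{d\varrho/\sigma}\big).
\]
Thus $\varrho=O(k\sqrt{\zeta r}+k\zeta d/\sigma)$. Multiplying by $\sigma$ and using $r\sigma^2\le8\,\OPT$ gives the claim.
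\end{proof}

\begin{theorem}[Rank Reduction for All $n$]\label{thm:rank}
Let $m=\lceil k/\eps\rceil\le n$, $d=O(m)$ and $W^2=O(n\cdot\OPT)$. Algorithm \ref{alg:rank} makes $O(nm)$ queries, and its output satisfies
\[\E\|A-Y\|_F^2\le(1+O(\eps))\OPT+\loss(QQ^\top).\]
\end{theorem}
\begin{proof}
Here $\zeta=O(\OPT/m^2)$. Suppose first that $d>8k$, and let $\lambda_i'=\lambda_i(Q'^\top AQ')$. By interlacing, $\lambda_i(X^{(\ell)})\le\lambda_i'\le\lambda_i$ and $\sum_{i\le k}(\lambda_i-\lambda_i')\le\gap(\Pi)$. For $x\ge0$ we have $x^2=(x^2-\tau^2)_++\min(x,\tau)^2$, and the last term is $2\tau$-Lipschitz. Therefore
\[
\loss(Q'Q'^\top)-\loss(QQ^\top)=\sum_{i\le k}(\lambda_i^2-\lambda_i'^2)\le\Psi(X)-\Psi(X^{(\ell)})+2\tau\gap(\Pi).
\]
The variables $\tau$ and $\Pi$ are independent. By Lemmas \ref{lem:halve} and \ref{lem:ftrl}, the right side has expectation at most
\[
O(k\zeta d)+\big(4\sigma+O(\sqrt{\zeta d})\big)\varrho=O\big(k\zeta d+k\sqrt{\zeta\,\OPT}\big)=O(\eps\,\OPT).
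\]
If $d\le8k$, the difference of the losses is zero.

In both cases $Q'$ has at most $9k$ columns. By \eqref{eq:est}, the error $\Delta$ in Step 4 has $\E\|\Delta\|_F^2=O(k^2\zeta)=O(\eps^2\OPT)$. By the choice of $Y_0$ and the triangle inequality, Lemma \ref{lem:comp}(b) applies to $Q'Q'^\top$ with $\xi=2\|\Delta\|_F$. Taking expectations completes the proof.
\end{proof}

\subsection{Query-Optimal Algorithm}

We now put the pieces together.

\begin{Alg}{Query-Optimal PSD Low-Rank Approximation}\label{alg:main}
\textbf{Input:} Query access to a PSD matrix $A$, a rank $k$, and $\eps\in(0,1)$.
\begin{enumerate}
\item Let $\eps'=\eps/C_1$ for a large constant $C_1$, and $m=\lceil k/\eps'\rceil$. If $m\ge n$, read all of $A$ and output a factor of $A_k$.
\item Compute a Nystr\"om pair of order $k$ by Theorem \ref{thm:nys}.
\item Run Algorithms \ref{alg:const} and \ref{alg:res} to obtain $C$.
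\item If $n\ge k/\eps^3$, apply Lemma \ref{lem:fast} with accuracy $\eps'$. Otherwise compute a Nystr\"om pair of order $m$, and run Algorithm \ref{alg:rank} on an orthonormal basis for the span of $C$.
\end{enumerate}
\textbf{Output:} $M\in\R^{n\times k}$ with $MM^\top=Y$, where $Y$ is the result of Step 4.
\end{Alg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $m\ge n$, the output is exact, and we use $n^2\le nm$ queries and $O(n^\omega)=O(m^\omega)$ time. So assume $m<n$. We apply Markov's inequality at most five times, each with failure probability $0.001$. The resulting constants do not depend on $C_1$.

By Theorem \ref{thm:nys} and \eqref{eq:tail}, each of the at most two Nystr\"om pairs has $W^2=O(n\cdot\OPT)$. Given this, Theorem \ref{thm:const} yields $\|R\|_F^2=O(\OPT)$. Next apply Theorem \ref{thm:res} to the top eigenvectors $v_1,\dots,v_k$ of $A$. By Lemma \ref{lem:comp}(a),
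\[
\E\loss(P)\le2\sum_{i\le k}\E\|(I-P)Av_i\|_2^2=O(k/m)\,\OPT ,
\]
so $\loss(P)=O(\eps'\OPT)$. Step 4 then gives $\|A-Y\|_F^2\le(1+O(\eps'))\OPT$. In the first case this is Lemma \ref{lem:fast}. In the second it follows from Theorem \ref{thm:rank} and Markov's inequality for the nonnegative variable $\|A-Y\|_F^2-\OPT$. The total failure probability is below $1/100$, and for large $C_1$ the error is at most $(1+\eps)\OPT$.

Steps 2 and 3 use $O(nm)$ queries and $O(nk^{\omega-1}+nmk^{\omega-2})=O(nk^{\omega-1}/\eps)$ expected time. If $n\ge k/\eps^3$, Step 4 uses $O(k^2/\eps^4)=O(nk/\eps)$ queries and $\tO(nk^{\omega-1}/\eps+k^\omega/\eps^{\omega+2})$ time. Otherwise it uses $O(nm)$ queries and polynomial time. Since $m=O(k/\eps)$, the theorem follows.
\end{proof}

\end{document}
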